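# Design-based inference for Bradley–Terry scores without the Bradley–Terry model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradley–Terry scores are routinely reported for large collections of items whose preferences need not be transitive. Sandwich intervals allow for such misspecification when the number of items is fixed, while the theory for a growing number of items assumes that the model holds. We remove both restrictions. The outcomes form an arbitrary table, fixed or independently generated, and comparisons are sampled independently with arbitrary probabilities. We prove a nonasymptotic linear expansion of the estimator, with an error controlled by effective resistances and by the lengths of electrical flows. No spectral gap is required. The expansion yields asymptotic normality and valid sandwich intervals. For nearly uniform schedules, a constant multiple of $\log n$ comparisons per item suffices, which is the optimal order. The condition on flow length cannot be dropped: in an explicit intransitive population, the variance-corrected sandwich interval attains its nominal coverage if and only if that condition holds. We also give a calibration by auxiliary predictions that cannot increase the asymptotic variance.

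## 1 Introduction

The model of Bradley and Terry (1952) assigns a score to each of $n$ items and makes the log-odds of a win equal to a difference of scores. It underlies rankings of players, products and language models. Its large-$n$ theory begins with Simons and Yao (1999), who proved asymptotic normality for a complete comparison graph. Han et al. (2020) and Gao et al. (2023) treated sparse random graphs, with expected degree exceeding a power of $\log n$. Han et al. (2024) covered other link functions, and Han et al. (2026) studied general graphs. Fang et al. (2026) survey this literature. In these normality results the model generates the data.

In applications the model is usually only a summary, since preferences can contain cycles that no scores reproduce (Jiang et al., 2011). Following White (1982), one then targets the best-fitting scores and uses a sandwich variance, as Chiang et al. (2024) do for a leaderboard of language models. Li and Li (2025), Frauen et al. (2026) and Sargent et al. (2026) develop related methods using covariates or automated judges. To our knowledge, the guarantees in this second literature hold $n$ fixed. They do not cover a leaderboard in which each item meets only a small fraction of the others.

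Three obstacles separate the two literatures. First, without the model, a residual no longer has mean zero given the realized graph, so the usual conditioning on that graph is unavailable. Second, the score and the information matrix depend on the same sampling indicators. Their dependence creates a bias that can accumulate along paths of comparisons. Third, a sparse realized graph is far from its expectation entry by entry, which defeats a direct fixed-point argument around the expected information. The question is therefore the following: *on which schedules do Bradley–Terry estimates admit valid inference when the number of items grows and nothing is assumed about transitivity?*

We answer it with a finite-sample expansion that applies to a general schedule. Two electrical quantities govern the error. Effective resistance controls fluctuations, as it does under the model (Hendrickx et al., 2020). The length of an electrical flow controls bias, and we show that the resulting condition is sharp in an explicit family of populations. The proof perturbs one comparison at a time, in the spirit of the leave-one-item-out analyses of Chen et al. (2019) and Gao et al. (2023). It uses concentration for the fluctuations and the expected graph for the mean, and joins the two by a continuity argument.

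## 2 Paired comparisons: A finite-population perspective

### 2.1 Set-up and estimand

Consider $n\ge2$ items and $M$ potential comparisons. Comparison $m$ opposes items $i$ and $j$ and has design vector $x_m=e_i-e_j$. A pair may occur any number of times, and the graph of potential comparisons is connected. The outcome $Y_m\in[0,1]$ records the result for $i$ and has mean $\mu_m$. It is observed when $A_m=1$, where $A_m$ is Bernoulli with mean $\pi_m>0$.

All the $A_m$ and $Y_m$ are mutually independent. When the $Y_m$ are constants, we say that *outcomes are fixed*, and sampling is then the only source of randomness.

Fix weights $\omega_m\in(0,1]$. Let $\sigma(s)=(1+e^{-s})^{-1}$, and let $\mathcal U$ be the space of vectors in $\mathbb R^n$ that sum to zero. The estimator $\hat\theta$ minimizes
$$
\sum_m A_m\omega_m\left\{\log(1+e^{x_m^\top\theta})-Y_m\,x_m^\top\theta\right\} \tag{1}
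$$
over $\mathcal U$. We set $\hat\theta=0$ if there is no unique minimizer. The estimand $\theta^*\in\mathcal U$ minimizes the expectation of (1). With $q_m=\sigma(x_m^\top\theta^*)$, it solves
$$
\sum_m\pi_m\omega_m(\mu_m-q_m)x_m=0. \tag{2}
$$
Thus the fitted scores reproduce each item's weighted expected number of wins. The model would add the requirement $\mu_m=q_m$ for every $m$, which we do not impose.

### 2.2 Examples

The choice $\omega_m=1$ gives maximum likelihood. The choice $\omega_m\propto1/\pi_m$ gives inverse probability weighting, and $\theta^*$ is then the fit to the entire table, whatever the schedule. Taking $\pi_m=1$ gives a fixed graph with random outcomes. A bipartite graph gives the Rasch model, or a logistic regression with two-way fixed effects. Ties and graded preferences correspond to values of $Y_m$ inside $(0,1)$.

### 2.3 The linear term and its exact variance

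Let $w_m=q_m(1-q_m)$ and $H=\sum_m\pi_m\omega_mw_mx_mx_m^\top$. Inverses are taken on $\mathcal U$. For a vector $v\in\mathcal U$, the subscript of a comparison denotes a difference: $v_m=x_m^\top v$.

For a nonzero contrast $a\in\mathcal U$, put $u=H^{-1}a$ and
$$
L_a=\sum_m\omega_mu_m\left\{A_m(Y_m-q_m)-\pi_m(\mu_m-q_m)\right\}.
$$
The summands are independent and centered, so the variance of $L_a$ is
$$
v_a=v_a^+-\sum_m\pi_m^2\omega_m^2u_m^2(\mu_m-q_m)^2,\qquad
v_a^+=\sum_m\pi_m\omega_m^2u_m^2\,\mathbb E(Y_m-q_m)^2. \tag{3}
$$
For binary outcomes, $\mathbb E(Y_m-q_m)^2=w_m+(\mu_m-q_m)(1-2q_m)$. The information identity behind the usual standard errors therefore fails in general.

## 3 Large-sample theory via electrical flows

### 3.1 Regularity conditions

Regard comparison $m$ as a conductor with conductance $\pi_m\omega_mw_m$. Injecting the currents $a$ produces the potentials $u$. Define
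$$
R_a=a^\top H^{-1}a,\qquad \Lambda_a=\sum_m\pi_m\omega_mw_m|u_m|,\qquad
R=\max_mR_{x_m},\qquad \Lambda=\max_m\Lambda_{x_m}.
$$
For $a=e_i-e_j$, the quantity $R_a$ is the effective resistance between $i$ and $j$. The quantity $\Lambda_a$ is the average length of a path in the unit electrical flow from $i$ to $j$.

**Condition 1.** The minimizer $\theta^*$ exists, and $\max_m|x_m^\top\theta^*|\le\kappa$ for a fixed $\kappa$.

**Condition 2.** $R(\log n+\Lambda^2)\le c_0$, where $c_0>0$ is a sufficiently small constant depending only on $\kappa$.

Condition 1 concerns only items that can meet, so the overall range of the scores may diverge. Condition 2 concerns the expected graph. Below, $c$ and $C$ denote positive constants that depend only on $\kappa$, unless stated otherwise. Limits refer to arbitrary sequences of populations, schedules and contrasts.

### 3.2 The expansion and the normal approximation

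**Theorem 1.** *Under Conditions 1 and 2, there is an event $G$ with $\mathbb P(G^c)\le e^{-c/R}$ on which (1) has a unique minimizer. For every contrast $a$,*
$$
\mathbb E\left[\,|a^\top(\hat\theta-\theta^*)-L_a|\,;G\right]\le C\,\Gamma_a,\qquad \Gamma_a=\Lambda_aR+(R_aR)^{1/2}. \tag{4}
$$

Theorem 1 is proved in §S1–S3. It reduces the distribution of a contrast to that of a sum of independent variables.

**Theorem 2.** *Under Conditions 1 and 2, suppose $v_a>0$ and let $\rho_a=\Gamma_a/v_a^{1/2}$. Then*
$$
\sup_t\left|\mathbb P\{a^\top(\hat\theta-\theta^*)\le t\,v_a^{1/2}\}-\Phi(t)\right|\le C\rho_a^{1/2}.
$$

Theorem 2 is proved in §S4. Two features deserve comment. First, the constants involve neither $M$ nor the size of the departures $\mu_m-q_m$. Second, when $v_a$ is comparable to $R_a$, the requirement $\rho_a\to0$ says that $R\to0$ and that $\Lambda_aR$ is small relative to the standard error. The latter quantity bounds the accumulated bias.

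### 3.3 Schedules that satisfy the conditions

Let $c_{ij}$ be the sum of $\pi_m\omega_m$ over the comparisons between $i$ and $j$.

**Proposition 1.** *Assume Condition 1.*

*(a) If $d/n\le c_{ij}\le Bd/n$ for all $i\ne j$, then $R_a\asymp\|a\|_2^2/d$ and $\Lambda_a\le C\|a\|_1$, with constants depending on $\kappa$ and $B$.*

*(b) In general, let $D$ be the diagonal part of $H$, with smallest diagonal entry $D_{\min}$. Let $\nu$ be the smallest nonzero eigenvalue of $D^{-1/2}HD^{-1/2}$. For $a=e_i-e_j$,*
$$
R_a\le\frac2{\nu D_{\min}},\qquad \Lambda_a\le\frac{2+\log(\operatorname{tr}D/D_{\min})}{\nu}.
$$

**Corollary 1.** *In case (a), suppose that outcomes are binary, $\omega_m=1$ and $\pi_m\le1/2$. If $d\ge C\log n$, the error in Theorem 2 is at most $C\{\|a\|_1^2/(d\|a\|_2^2)\}^{1/4}$. For a difference of two scores it is $O(d^{-1/4})$.*

Both statements are proved in §S5. Bounds of type (b) are known from electric routing (Kelner and Maymounkov, 2011). The order $\log n$ in Corollary 1 is optimal. If each pair is sampled with probability $(1-\varepsilon)\log n/n$, the realized graph is disconnected with probability tending to one (Erdős and Rényi, 1960), and (1) has no unique minimizer.

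A spectral gap is sufficient for the bounds in (b), but the theorems do not need one. For example, join leagues satisfying (a) in a chain, with consecutive leagues sharing one item. The flow for a single comparison stays inside its league, so $\Lambda$ remains bounded however long the chain is.

### 3.4 Why many comparisons per item are not enough

Fix an even integer $d$ and consider three items $I,J,J'$.

- There are $2d$ potential comparisons of $I$ with $J$. Item $I$ wins all of them, and each is sampled with probability $1/2$.
- There are $2d$ comparisons of $J$ with $J'$, all observed, of which $J$ wins three quarters.
- There are $2d$ comparisons of $J'$ with $I$, all observed, of which $J'$ wins three quarters.

Form a chain of $K$ such triangles by identifying $J_k$ with $I_{k+1}$. Take $\omega_m=1$, and let $a$ compare $I_1$ with $J_K$.

**Proposition 2.** *In this population, $\theta^*=0$, $R=2/d$, $\Lambda\le3$, $v_a=K/(2d)$ and $\rho_a\asymp(K/d)^{1/2}$. Suppose that $d\to\infty$, $\log K=o(d)$ and $K/d\to t\in[0,\infty]$. Then Conditions 1 and 2 eventually hold, and*
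$$
v_a^{-1/2}\,a^\top(\hat\theta-\theta^*)\ \xrightarrow{d}\ \mathcal N\{-(t/8)^{1/2},\,1\}.
$$
*For $t=\infty$, this means divergence to $-\infty$ in probability.*

Proposition 2 is proved in §S6. In this family the standard normal limit holds exactly when $\rho_a\to0$. Intransitivity causes the shift: under the model with the same scores and the same schedule, $\hat\theta$ is symmetric about zero. The mechanism resembles the leverage bias of regression adjustment studied by Lei and Ding (2021).

## 4 Variance estimation and statistical inference

### 4.1 The sandwich estimator

Let $\hat q_m=\sigma(x_m^\top\hat\theta)$ and $\hat r_m=Y_m-\hat q_m$. Put $\hat H=\sum_mA_m\omega_m\hat q_m(1-\hat q_m)x_mx_m^\top$ and $\hat u=\hat H^{-1}a$. The usual sandwich estimator and its finite-population correction are
$$
\hat v_a=\sum_mA_m\omega_m^2\hat u_m^2\hat r_m^2,\qquad
\tilde v_a=\sum_mA_m(1-\pi_m)\omega_m^2\hat u_m^2\hat r_m^2.
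$$

**Theorem 3.** *Assume Conditions 1 and 2 and $R_aR/v_a\to0$. Then $\hat v_a/v_a^+\to1$ in probability. If outcomes are fixed, then also $\tilde v_a/v_a\to1$ in probability.*

*Consequently, if $\rho_a\to0$, the interval $a^\top\hat\theta\pm z_{1-\alpha/2}\hat v_a^{1/2}$ has asymptotic coverage at least $1-\alpha$. With fixed outcomes, the interval based on $\tilde v_a$ has coverage tending to $1-\alpha$.*

Theorem 3 is proved in §S7. By (3), the excess $v_a^+-v_a$ is zero under the model and is at most $v_a^+\max_m\pi_m$ in general. The usual sandwich interval is thus asymptotically exact whenever the sampling probabilities tend to zero uniformly.

### 4.2 Calibration by auxiliary predictions

Suppose that outcomes are fixed, and write $r_m=Y_m-q_m$. Suppose also that a nonrandom number $h_m\in[-1,1]$ is known for every potential comparison, such as the residual predicted by an automated judge. Let $\hat\theta_h$ minimize (1) plus $\sum_m(A_m-\pi_m)\omega_mh_mx_m^\top\theta$. This added term has mean zero, so the estimand is unchanged.

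We use $\hat\Delta_a=a^\top(\hat\theta-\hat\theta_h)$ as a control variate with an estimated coefficient, following Lin (2013) and Angelopoulos et al. (2023). For arrays $y$ and $y'$, define
$$
s(y,y')=\sum_m\pi_m(1-\pi_m)\omega_m^2u_m^2y_my'_m,\qquad
\hat s(y,y')=\sum_mA_m(1-\pi_m)\omega_m^2\hat u_m^2y_my'_m.
$$
Set $\hat b=\hat s(\hat r,h)/\hat s(h,h)$ and $v_a^*=v_a-s(r,h)^2/s(h,h)$.

**Theorem 4.** *Assume Conditions 1 and 2, with fixed outcomes. Suppose that $s(h,h)/v_a$ is bounded away from zero and that $\Gamma_a^2/v_a^*\to0$. Then*
$$
(v_a^*)^{-1/2}\left\{a^\top\hat\theta-\hat b\hat\Delta_a-a^\top\theta^*\right\}\xrightarrow{d}\mathcal N(0,1),
$$
*and $\hat s(\hat r-\hat bh,\hat r-\hat bh)/v_a^*\to1$ in probability.*

Theorem 4 is proved in §S8. Because $v_a^*\le v_a$, inaccurate predictions cannot increase the asymptotic variance.

## 5 Numerical illustration

In the population of §3.4, $R_aR/v_a=8/d\to0$. Theorem 3 therefore shows that $\tilde v_a$ is consistent for every value of $t$. Table 1 evaluates the limit in Proposition 2. The loss of coverage is entirely due to bias.

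**Table 1.** Limiting coverage of the nominal 95% interval based on $\tilde v_a$, computed from Proposition 2.

| $t=\lim K/d$ | 0 | 2 | 8 | 32 | 72 |
|---|---|---|---|---|---|
| Bias in standard errors | 0 | −0.5 | −1 | −2 | −3 |
| Coverage | 0.950 | 0.921 | 0.830 | 0.484 | 0.149 |

## 6 Discussion

Inference for Bradley–Terry scores with many items does not require the model to be true. On nearly uniform schedules, the sandwich interval for a difference of scores is valid at the smallest order of sampling at which the estimator exists. On other schedules, the length of the flow connecting the two items also matters, and it can invalidate the interval even when every item has many comparisons.

Our results have limits. Sampling is independent and nonadaptive, and the intervals concern one contrast at a time. Proposition 2 shows that $\rho_a\to0$ cannot be removed in general, but not that it is necessary in every population. We do not know whether the term $\Lambda^2$ in Condition 2 can be weakened. Correcting the bias when $\rho_a$ does not vanish remains open.

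## Supplementary material

### S1 Notation and tools

We prove Theorem 1 for $\hat\theta_h$, with $L_a=\sum_m\omega_mu_m\varepsilon_m$ and
$$
\varepsilon_m=A_m(Y_m-q_m-h_m)-\pi_m(\mu_m-q_m-h_m).
$$
The case $h=0$ is the theorem as stated. The $\varepsilon_m$ are independent and centered, with $|\varepsilon_m|\le4$ and $\mathbb E\varepsilon_m^2\le4\pi_m$. By Condition 1, $w_0\le w_m\le1/4$, where $w_0=\sigma'(\kappa)$. Hence $\mathbb EL_a^2\le CR_a$. Condition 2 allows us to take $R$ as small as needed.

For $v\in\mathcal U$, write $\|v\|^2=v^\top Hv$ and $|v|_\infty=\max_m|v_m|$. The Cauchy–Schwarz inequality gives $|v|_\infty\le R^{1/2}\|v\|$. In particular, $|u|_\infty\le(R_aR)^{1/2}$.

Let $z=(z_m)$, where $z_m=(A_m,Y_m)\in\{0,1\}\times[0,1]$. Write $z^m$ for $z$ with $z_m$ replaced by $z_m'=(A_m',Y_m')$. Let $\mathbb E'$ average over $z'_m$, drawn from the law of $z_m$. Define
$$
\lambda(z)=\max_{\|v\|=1}\Big|\sum_m(A_m-\pi_m)\omega_mw_mv_m^2\Big|.
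$$
Changing one coordinate changes $\lambda$ by at most $R$.

We use two published results. The first is the matrix Chernoff inequality (Tropp, 2012). If independent positive semidefinite matrices of dimension at most $n$ have norm at most $R$, and their sum has mean $I$, then the sum differs from $I$ in norm by more than $t\in(0,1)$ with probability at most $2ne^{-t^2/(3R)}$. Thus
$$
\mathbb P(\lambda>t)\le2ne^{-t^2/(3R)}. \tag{S1}
$$

The second concerns a function $f$ of independent coordinates with $V^+(f):=\sum_m\mathbb E'\{f(z)-f(z^m)\}_+^2\le V$ everywhere. The Efron–Stein inequality and its exponential form (Boucheron et al., 2003) give
$$
\operatorname{var}f\le\sum_m\mathbb E\operatorname{var}_mf=\mathbb EV^+(f)\le V,\qquad
\mathbb P(f>\mathbb Ef+t)\le e^{-t^2/(4V)}. \tag{S2}
$$
Here $\operatorname{var}_m$ integrates over $z_m$ alone, and $\mathbb E_m$ below has the same meaning.

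Finally, we modify the link away from the estimand. Let
$$
\phi_m(s)=\int_0^s\sigma'\big(x_m^\top\theta^*+\max\{-1,\min(t,1)\}\big)\,dt.
$$
Since $|\sigma''|\le\sigma'$,
$$
w_m/e\le\phi_m'\le ew_m,\qquad|\phi_m(s)|\le|s|,\qquad
|\phi_m(s+t)-\phi_m(s)-\phi_m'(s)t|\le ew_mt^2/2. \tag{S3}
$$
For $\tau\in[0,1]$ and $\lambda(z)<1$, let $\delta=\delta(z,\tau)\in\mathcal U$ solve
$$
\sum_mA_m\omega_m\phi_m(\delta_m)x_m=\tau\sum_m\omega_m\varepsilon_mx_m. \tag{S4}
$$
This is the stationarity equation of a strongly convex function, so its solution is unique and continuous in $\tau$. If $\tau=1$ and $|\delta|_\infty\le1$, then (2) shows that (S4) is the score equation for $\hat\theta_h$. Strict convexity then gives $\hat\theta_h=\theta^*+\delta$. All bounds below are uniform in $\tau$.

### S2 Changing one comparison

**Lemma S1.** *Suppose that $\lambda(z)\le3/4$ and $|\delta(z)|_\infty\le2$. Let $D^m=\delta(z^m)-\delta(z)$. Then*
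$$
\|D^m\|\le C(A_m+A_m')R^{1/2},\qquad |D^m|_\infty\le C(A_m+A_m')R,\qquad \max_l\sum_m\mathbb E'(D^m_l)^2\le CR.
$$

*Proof.* We have $\lambda(z^m)\le7/8$, so $\delta(z^m)$ is defined. Let $A'$ be the vector of indicators at $z^m$. Subtracting the two versions of (S4) gives
$$
\sum_kA'_k\omega_k\{\phi_k(\delta_k+D^m_k)-\phi_k(\delta_k)\}x_k=\omega_m\zeta_mx_m,
$$
where $\zeta_m=\tau(\varepsilon_m'-\varepsilon_m)-(A_m'-A_m)\phi_m(\delta_m)$. Thus $|\zeta_m|\le4(A_m+A_m')$. Taking the inner product with $D^m$ yields
$$
\|D^m\|^2/(8e)\le|\zeta_m|R^{1/2}\|D^m\|.
$$
This proves the first two bounds.

The displayed equation also holds with $A$ in place of $A'$, provided that $\phi_m(\delta_m)$ in $\zeta_m$ is replaced by $\phi_m(\delta_m+D_m^m)$. Call the new coefficient $\tilde\zeta_m$. Then $|\tilde\zeta_m|\le5(A_m+A_m')$.

Let $J=\sum_kA_k\omega_k\phi_k'(\delta_k)x_kx_k^\top$, so that $J\succeq H/(4e)$. Fix $l$ and put $p=J^{-1}x_l$. Then $\|p\|^2\le CR$, and $p$ does not depend on $m$. Taking the inner product with $p$ and using (S3),
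$$
|D_l^m|\le\omega_m|\tilde\zeta_m||p_m|+C\sum_kA_k\omega_kw_k|p_k|(D_k^m)^2.
$$
By Cauchy–Schwarz and the first bound of the lemma, the square of the last sum is at most
$$
CR\sum_kA_k\omega_kw_kp_k^2(D_k^m)^2.
$$
Let $Q=\max_l\sum_m\mathbb E'(D_l^m)^2$, which is finite. Squaring, averaging and summing over $m$ gives
$$
\sum_m\mathbb E'(D_l^m)^2\le C\sum_m(A_m+\pi_m)\omega_mp_m^2+CRQ\sum_kA_k\omega_kw_kp_k^2\le CR+CR^2Q.
$$
Maximizing over $l$ proves $Q\le CR$ for small $R$. ∎

We next truncate so that concentration applies on the whole sample space. For $\lambda(z)<1$, a comparison $l$ and a sign $s$, define
$$
g=\min\{1,\max(2\lambda,|\delta|_\infty)\},\qquad
f_{l,s}=\min\{1,\max(s\delta_l,\ 8\lambda-3,\ 4|\delta|_\infty-3)\}.
$$
Set both equal to one when $\lambda\ge1$. Then $|f_{l,s}|\le1$. Moreover, $f_{l,s}=s\delta_l$ when $g\le1/2$, and $f_{l,s}=1$ when $g=1$.

**Lemma S2.** *At every $z$, changing one coordinate changes $g$ and $f_{l,s}$ by at most $CR$. Also, $V^+(f_{l,s})\le CR$.*

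*Proof.* If $g=1$ at both points, neither function changes. Otherwise, apply Lemma S1 at a point where $g<1$. This proves the first claim, and shows that both points satisfy the hypotheses of Lemma S1.

If $g(z^m)=1$ for every $m$ and $z'_m$, then $V^+(f_{l,s})=0$ at $z$. We may therefore assume that $z$ satisfies the hypotheses of Lemma S1. The inner maximum defining $f_{l,s}$ is a maximum over the functions
$$
s\delta_l,\qquad \pm4\delta_k-3,\qquad \pm8\sum_m(A_m-\pi_m)\omega_mw_mv_m^2-3\quad(\|v\|=1).
$$
Let $\psi$ attain it at $z$. Then $\{f_{l,s}(z)-f_{l,s}(z^m)\}_+\le|\psi(z)-\psi(z^m)|$. Lemma S1 handles the first two types of $\psi$. For the third type, the sum of averaged squared differences is at most
$$
64\sum_m(A_m+\pi_m)\omega_m^2w_m^2v_m^4\le CR,
$$
because $v_m^2\le R$ and $\lambda(z)\le3/4$. ∎

### S3 Proof of Theorem 1

Let $\gamma=\gamma(\tau)=\max_{l,s}|\mathbb Ef_{l,s}|$ and $G=\{g\le1/4\}$. By dominated convergence, $\gamma$ is continuous in $\tau$.

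*Step 1: the probability of $G$.* Suppose that $\gamma\le1/8$. Outside $G$, either $\lambda>1/8$ or some $f_{l,s}$ exceeds $1/4$. There are at most $n^2$ distinct functions $f_{l,s}$. By (S1), (S2) and Condition 2,
$$
\mathbb P(G^c)\le(2n+n^2)e^{-c'/R}\le e^{-c/R}\le R. \tag{S5}
$$

*Step 2: an expansion in terms of $\gamma$.* Take the inner product of (S4) with $u$. Since $a^\top\delta=\sum_m\pi_m\omega_mw_mu_m\delta_m$,
$$
a^\top\delta-\tau L_a=-\sum_m(A_m-\pi_m)\omega_mw_mu_m\delta_m-\sum_mA_m\omega_mu_m\{\phi_m(\delta_m)-w_m\delta_m\}. \tag{S6}
$$

Let $F_m$ be the value of $f_{m,+}$ after $z_m$ is replaced by $(0,0)$. It does not depend on $z_m$. Lemma S2 and (S2) give
$$
\mathbb EF_m^2\le C(R+\gamma^2),\qquad\sum_{l\ne m}\mathbb E\operatorname{var}_lF_m\le CR. \tag{S7}
$$
On $G$, the modified point has $g\le1/2$. Lemma S1 therefore gives
$$
|\delta_m-F_m|\le CA_mR\quad\text{on }G. \tag{S8}
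$$

Put $k_m=\omega_mw_mu_m$ and $T=\sum_m(A_m-\pi_m)k_mF_m$. By (S3), (S6) and (S8), on $G$,
$$
|a^\top\delta-\tau L_a|\le|T|+C\sum_mA_m|k_m|(R+F_m^2).
$$
Because $A_m$ and $F_m$ are independent, the last sum has mean at most $C\Lambda_a(R+\gamma^2)$.

To bound $T$, let $U_{ml}=(A_m-\pi_m)(F_m-\mathbb E_lF_m)$ for $l\ne m$. Then
$$
\mathbb E\{(A_m-\pi_m)F_m(A_l-\pi_l)F_l\}=\mathbb E(U_{ml}U_{lm}).
$$
Indeed, each subtracted term has mean zero upon integrating over $z_l$ or $z_m$. Also, $\mathbb EU_{ml}^2\le\pi_m\mathbb E\operatorname{var}_lF_m$. Applying $2|xy|\le x^2+y^2$ to the cross terms and using (S7),
$$
\mathbb ET^2\le\sum_m\pi_mk_m^2\Big(\mathbb EF_m^2+\sum_{l\ne m}\mathbb E\operatorname{var}_lF_m\Big)\le CR_a(R+\gamma^2).
$$
We have proved
$$
\mathbb E[\,|a^\top\delta-\tau L_a|\,;G]\le C\{R_a(R+\gamma^2)\}^{1/2}+C\Lambda_a(R+\gamma^2). \tag{S9}
$$

*Step 3: continuity.* Apply (S9) with $a=x_l$. Use $\mathbb E|L_{x_l}|\le CR^{1/2}$, the bound (S5), and $f_{l,s}=s\delta_l$ on $G$. For a constant $C_1\ge1$, we obtain
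$$
\gamma\le C_1R^{1/2}+C_1\Lambda(R+\gamma^2)\qquad\text{whenever }\gamma\le1/8.
$$
Choose $c_0$ so small that $3C_1R^{1/2}\le1/8$ and $(1+9C_1^2)\Lambda R^{1/2}\le1$. Then $\gamma\le3C_1R^{1/2}$ implies $\gamma\le2C_1R^{1/2}$.

At $\tau=0$ we have $\delta=0$, so $\gamma(0)\le\mathbb P(\lambda>3/8)\le R$. By continuity, $\gamma(1)\le2C_1R^{1/2}$. At $\tau=1$, we have $\hat\theta_h=\theta^*+\delta$ on $G$. Equations (S5) and (S9) now give the theorem. ∎

### S4 Proof of Theorem 2

The summands of $L_a$ are bounded by $4(R_aR)^{1/2}$. The Berry–Esseen theorem therefore bounds the Kolmogorov error of $L_a/v_a^{1/2}$ by $C\rho_a$.

By (4) and Markov's inequality, the standardized remainder exceeds $\rho_a^{1/2}$ with probability at most $C\rho_a^{1/2}+e^{-c/R}$. Since $v_a\le CR_a$, we have $\rho_a\ge cR^{1/2}$, which absorbs the exponential term. Combining these bounds proves the result for $\rho_a\le1$. For $\rho_a>1$ it is trivial. ∎

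### S5 Proofs of Proposition 1 and Corollary 1

In this section, $u(i)$ denotes the coordinate of $u$ for item $i$. The triangle inequality gives $\Lambda_a\le\sum_iH_{ii}|u(i)|$. This remains true after adding a constant to $u$.

For (a), on $\mathcal U$ we have $w_0dI\preceq H\preceq(Bd/4)I$, which gives the order of $R_a$. Moreover, $H=w_0dI+H'$ on $\mathcal U$, where $H'$ is a Laplacian with nonnegative weights. Hence
$$
u=\int_0^\infty e^{-w_0dt}e^{-tH'}a\,dt.
$$
The matrix $e^{-tH'}$ is doubly stochastic, so $\|u\|_1\le\|a\|_1/(w_0d)$. Since $H_{ii}\le Bd/4$, the bound on $\Lambda_a$ follows.

For (b), the spectral theorem gives $R_a\le a^\top D^{-1}a/\nu\le2/(\nu D_{\min})$. Let $P_t=\exp(-tHD^{-1})$, which is column stochastic. Up to an additive constant, $u=D^{-1}\int_0^\infty P_ta\,dt$. Contraction in $\ell_1$, and exponential decay in the norm weighted by $D^{-1}$, give
$$
\|P_ta\|_1\le\min\{2,(2\operatorname{tr}D/D_{\min})^{1/2}e^{-\nu t}\}.
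$$
Integrating proves (b).

Under the assumptions of Corollary 1, part (a) gives $R\le C/d$ and $\Lambda\le C$, so Condition 2 holds. Binary outcomes satisfy $(Y_m-q_m)^2\ge\sigma(-\kappa)^2$. By (3) and $\pi_m\le1/2$, we get $v_a\ge v_a^+/2\ge cR_a$. Thus $\rho_a\le C\|a\|_1/(d^{1/2}\|a\|_2)$, and Theorem 2 applies. ∎

### S6 Proof of Proposition 2

The objective separates over the triangles. In one triangle, let $xd$ be the number of sampled comparisons of $I$ with $J$, and let $s$ be their fitted score difference. The score equations make each of the other two oriented differences equal to $-s/2$, and reduce to
$$
x=X(s):=\{2\sigma(s/2)-1/2\}(1+e^s).
$$
The function $X$ vanishes at $s=-2\log3$. From that point on it has a positive derivative and increases to infinity. Its inverse $\psi$ is therefore smooth on $[0,2]$.

Direct differentiation gives $X(0)=X'(0)=X''(0)=1$. Hence $\psi(1)=0$, $\psi'(1)=1$ and $\psi''(1)=-1$. The expected objective corresponds to $x=1$, so $\theta^*=0$.

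The three conductances are $d/4$, $d/2$ and $d/2$, and the corresponding effective resistances are $2/d$, $3/(2d)$ and $3/(2d)$. A unit flow for a single comparison stays in its triangle, so $\Lambda\le3$. For the contrast $a$, half of the current takes each route through each triangle. This gives
$$
R_a=2K/d,\qquad\Lambda_a=3K/2,\qquad v_a=K/(2d).
$$
The order of $\rho_a$ follows. Conditions 1 and 2 eventually hold because $n=2K+1$ and $\log K=o(d)$.

Finally, $a^\top\hat\theta=\sum_{k=1}^K\psi(x_k)$, where the $dx_k$ are independent binomial variables with parameters $2d$ and $1/2$. Taylor's theorem gives
$$
\mathbb E\psi(x_k)=-\frac1{4d}+O(d^{-3/2}),\qquad
\operatorname{var}\{\psi(x_k)-(x_k-1)\}=O(d^{-2}).
$$
The centered sum, divided by $v_a^{1/2}$, thus differs by $o_{\mathbb P}(1)$ from a standardized binomial variable with $2dK$ trials. The standardized mean is $-\{K/(8d)\}^{1/2}\{1+o(1)\}$. ∎

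### S7 Proof of Theorem 3

Take $h=0$ and $\tau=1$. Since $v_a\le CR_a$, the assumption implies $R\to0$, and so $\mathbb P(G)\to1$. By (S7), (S8) and $\gamma^2\le CR$,
$$
\mathbb E\Big[\sum_mA_m\omega_mu_m^2\delta_m^2\,;G\Big]\le CR_aR. \tag{S10}
$$

Write $\hat w_m=\hat q_m(1-\hat q_m)$. On $G$, we have $\hat H\succeq cH$ and $|\hat w_m-w_m|\le C|\delta_m|$. Also,
$$
\hat H(\hat u-u)=-\sum_m(A_m-\pi_m)\omega_mw_mu_mx_m-\sum_mA_m\omega_m(\hat w_m-w_m)u_mx_m.
$$
Measure both terms in the dual norm $(y^\top H^{-1}y)^{1/2}$. By independence, the first has mean square at most $R_aR$. On $G$, Cauchy–Schwarz and $\lambda\le1/8$ bound the square of the second by $C\sum_mA_m\omega_mu_m^2\delta_m^2$. Hence $\|\hat u-u\|^2=O_{\mathbb P}(R_aR)$.

Put $r_m=Y_m-q_m$. On $G$ we have $|\hat r_m|\le1$ and $|\hat r_m-r_m|\le|\delta_m|$. Combining the last bound with (S10),
$$
\sum_mA_m\omega_m^2\left\{(\hat u_m-u_m)^2+(\hat u_m\hat r_m-u_mr_m)^2\right\}=O_{\mathbb P}(R_aR). \tag{S11}
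$$

The sum $\sum_mA_m\omega_m^2u_m^2r_m^2$ has mean $v_a^+$ and variance at most $R_aR\,v_a^+$. Its ratio to $v_a^+$ therefore tends to one in probability. The Euclidean triangle inequality and (S11) give $\hat v_a/v_a^+\to1$ in probability.

Inserting the factors $1-\pi_m$ proves the claim for $\tilde v_a$, because the corresponding mean equals $v_a$ when outcomes are fixed. The coverage statements follow from Theorem 2 and $v_a^+\ge v_a$. ∎

### S8 Proof of Theorem 4

Write $S=s(h,h)$ and $b^*=s(r,h)/S$. Since $(b^*)^2\le v_a/S$, the coefficient $b^*$ is bounded. Also $\Gamma_a^2=o(v_a^*)$, and hence $\Gamma_a^2=o(S)$. Applying (4) to both $\hat\theta$ and $\hat\theta_h$ gives $\hat\Delta_a=O_{\mathbb P}(S^{1/2})$ and
$$
a^\top\hat\theta-b^*\hat\Delta_a-a^\top\theta^*=\sum_m(A_m-\pi_m)\omega_mu_m(r_m-b^*h_m)+O_{\mathbb P}(\Gamma_a).
$$
The sum has variance $v_a^*$ and summands uniformly of order $(R_aR)^{1/2}$. After standardization it is therefore asymptotically standard normal.

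It remains to replace $b^*$ by $\hat b$. Define vectors $P$ and $Q$ by
$$
P_m=A_m(1-\pi_m)^{1/2}\omega_mu_m(r_m-b^*h_m),\qquad Q_m=A_m(1-\pi_m)^{1/2}\omega_mu_mh_m.
$$
Define $\hat P$ and $\hat Q$ in the same way, with $\hat u$ and $\hat r$. By (S11), both $\|\hat P-P\|_2$ and $\|\hat Q-Q\|_2$ are $O_{\mathbb P}\{(R_aR)^{1/2}\}$.

As in §S7, $\|P\|_2^2/v_a^*$ and $\|Q\|_2^2/S$ tend to one in probability. The inner product $P^\top Q$ has mean zero and variance at most $R_aR\,v_a^*$. Consequently,
$$
\hat b-b^*=\hat P^\top\hat Q/\|\hat Q\|_2^2=o_{\mathbb P}\{(v_a^*/S)^{1/2}\}.
$$
Thus $(\hat b-b^*)\hat\Delta_a=o_{\mathbb P}\{(v_a^*)^{1/2}\}$, which proves the normal limit. The variance estimator equals $\|\hat P-(\hat b-b^*)\hat Q\|_2^2$, so its ratio to $v_a^*$ tends to one in probability. ∎
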